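# Lagrange multipliers and longtime behaviour of the nonlinear Ising dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic dynamics of Caputo and Sinclair for the Ising model, in which two independent configurations on $n$ sites exchange spins. Rates of convergence were so far known only for weak interactions.

We treat the conservation laws of the dynamics as constraints and extract a Lagrange multiplier from the collision rule. First, we prove that single-site exchanges contract the relative entropy at the optimal rate $c/n$, for all initial marginals. For ferromagnets this holds on all graphs of degree at most $\Delta$ if and only if $(\Delta-1)\tanh\beta<1$, and on all finite subgraphs of $\mathbb Z^d$ if and only if $\beta<\beta_c(d)$.

Second, in the same regimes we prove a dimension-free entropy contraction for the block dynamics, provided the marginals are bounded away from $0$ and $1$. We also show that a population of polynomial size suffices to sample the Ising measure with prescribed marginals.

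## 1. Introduction

Let $V$ be a set of $n$ sites, let $\Omega=\{-1,1\}^V$, and let $J$ be a symmetric matrix with zero diagonal. The Ising measure with external field $h\in\mathbb R^V$ is
$$\mu_h(\sigma)=\mu_{J,h}(\sigma)=Z_h^{-1}\exp\big(\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle\big).$$
Our subject is the nonlinear recursion
$$p_{t+1}(\tau)=\sum_{\sigma,\sigma',\tau'}p_t(\sigma)\,p_t(\sigma')\,Q(\sigma,\sigma';\tau,\tau') \tag{1.1}$$
for probability measures on $\Omega$. The kernel $Q$ exchanges spins between $\sigma$ and $\sigma'$ according to the heat-bath rule for $\mu_0\otimes\mu_0$. The *single-site dynamics* does this at one random site, and the *block dynamics* at all sites at once. In both cases the magnetization $m(p_t)=E_{p_t}[\sigma]\in[-1,1]^V$ is conserved.

The recursion was introduced by Caputo and Sinclair [7, 8] as an interacting version of recombination in population genetics, and as a combinatorial analogue of the Boltzmann equation. Its solutions converge to the Ising measure $\mu_*$ with $m(\mu_*)=m(p_0)$, although the field of $\mu_*$ does not appear in $Q$.

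The known rates are perturbative. For $J=0$, entropy decay was proved in [7]. When $\max_x\sum_y|J_{xy}|$ is below a small absolute constant, convergence in total variation takes $O(n\log n)$ single-site steps or $O(\log n)$ block steps [8]. Caputo and Morellini [5] proved entropy decay for single-site and mean-field exchanges by carrying out Kac's program, again for sufficiently weak interactions. For the hard-core model, entropy decay of the mean-field exchange dynamics up to the critical density was recently obtained in [1]. These works leave open whether (1.1) stays fast up to the phase transition, as the linear Glauber dynamics does. We show that it does.

The approach comes from the work of Eberle, Niethammer and Schlichting [14] on a Fokker–Planck equation with prescribed mean. There, the dissipation is the Fisher information relative to the Gibbs state tilted by the current Lagrange multiplier. A logarithmic Sobolev inequality, uniform in the tilt, bounds it below by the relative entropy to that state. This dominates the relative entropy to the state with the correct mean, so convergence of the multiplier is never needed. A related comparison is used for the Becker–Döring equations in [4].

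Equation (1.1) has $n$ constraints and no visible multiplier, so our main task is to construct one. In Section 3 we split off a part of the single-site collision which acts as a Glauber dynamics in a field computed from $p_t$. This gives (cf. Theorem 3.1)
$$H(p_t|\mu_*)\le\Big(1-\frac cn\Big)^tH(p_0|\mu_*), \tag{1.2}$$
where $H$ is the relative entropy and $c$ does not depend on $p_0$. A converse is given in Proposition 3.3.

In Section 4 we find a multiplier for the block dynamics by revealing the spins one at a time and averaging over the collision partner. This yields (1.2) with $c$ in place of $c/n$, where $c$ now depends on a lower bound for the one-site probabilities (cf. Theorem 4.1). Such a dependence is unavoidable. For arbitrary marginals on graphs of bounded degree we obtain convergence in $O(\log^2n)$ block steps; we do not know whether $O(\log n)$ holds in that generality. Section 5 treats finite populations.

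Section 6 identifies the regimes in which the constants are independent of $n$. They are the *tree uniqueness* and *Dobrushin* regimes, with couplings of either sign, and the whole *high-temperature phase* of the ferromagnet on $\mathbb Z^d$. For marginals bounded away from $0$ and $1$, the *spectral* regime is covered as well. For ferromagnets, the thresholds for (1.2) are exact (cf. Corollary 6.2).

## 2. Constrained exchange dynamics

### 2.1. Setting

We use the parameters
$$\bar J=\max_x\sum_y|J_{xy}|,\qquad W=e^{2\bar J},\qquad R=\lambda_{\max}(J)-\lambda_{\min}(J)\le2\bar J,$$
$$\kappa=\sup_{0\le t\le1}\ \sup_{h\in\mathbb R^V}\|\operatorname{Cov}(\mu_{tJ,h})\|,$$
where $\|\cdot\|$ is the operator norm. A constant said to depend on these parameters depends only on upper bounds for them. We write $\sigma_{-x}$ for the spins off the site $x$.

To include the mean-field exchanges of [5], fix a partition $\mathcal A$ of $V$. A field is *admissible* if it is constant on each class $A\in\mathcal A$. The *class magnetizations* of a measure $p$ are the numbers $\sum_{x\in A}m_x(p)$. We call $p$ *nondegenerate* if they lie in $(-|A|,|A|)$. A class violating this is frozen forever and only contributes a field to the other sites.

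**Definition 2.1 (Collisions).** A collision is a Markov kernel $Q$ on $\Omega^2$ which commutes with the interchange of the two configurations, preserves $\sum_{x\in A}(\sigma_x+\sigma'_x)$ for every $A\in\mathcal A$, and is reversible for $\mu_0\otimes\mu_0$. Its map sends $p$ to the first marginal of $(p\otimes p)Q$.

A collision is reversible for $\mu_h\otimes\mu_h$ for every admissible $h$, and its map conserves the class magnetizations. We consider two examples.

*Single-site dynamics.* Choose $x$ uniformly in $V$ and $y$ uniformly in the class of $x$. If $\sigma_x\ne\sigma'_y$, exchange these spins with probability
$$\alpha(r)=\frac{r^2}{1+r^2},\qquad r=c_x(\sigma)c_y(\sigma'),\qquad c_x(\sigma)=e^{-\sigma_x(J\sigma)_x}. \tag{2.1}$$
Here $r\in[W^{-1},W]$, and the exchange multiplies the weight under $\mu_0\otimes\mu_0$ by $r^2$. The map of this collision is denoted by $S$.

*Block dynamics.* Let $\mathcal A$ consist of singletons. For $\Lambda\subset V$ put
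$$G_\Lambda=(\sigma_{\Lambda^c},\ \sigma'_{\Lambda^c},\ \sigma_\Lambda+\sigma'_\Lambda).$$
Let $T_\Lambda$ be the map of the collision which resamples $(\sigma,\sigma')$ from $\mu_0\otimes\mu_0$ given $G_\Lambda$. For a probability measure $\nu$ on subsets of $V$, set
$$T_\nu=\sum_\Lambda\nu(\Lambda)T_\Lambda,\qquad \gamma=\min_x\nu(\Lambda\ni x).$$
The block dynamics of [8] is $T_V$, with $\gamma=1$. Its single-site dynamics is $S=\frac1n\sum_xT_{\{x\}}$, with $\gamma=1/n$.

### 2.2. Equilibrium states and first properties

**Proposition 2.2 (Constrained entropy minimization).** *Let $p$ be nondegenerate. There is a unique admissible $h^*$ such that $\mu_*=\mu_{h^*}$ has the class magnetizations of $p$. For every probability measure $q$ and every admissible $h$,*
$$H(q|\mu_h)=H(q|\mu_*)+H(\mu_*|\mu_h)-\langle h-h^*,m(q)-m(\mu_*)\rangle. \tag{2.2}$$
*The last term vanishes if $q$ has the class magnetizations of $p$. Moreover,*
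$$H(p|\mu_*)\le-E_p\log\mu_*\le(1+R)n, \tag{2.3}$$
*and the image $\tilde p$ of $p$ under the map of any collision $Q$ satisfies*
$$2H(\tilde p|\mu_*)\le H\big((p\otimes p)Q\,\big|\,\mu_*\otimes\mu_*\big)\le2H(p|\mu_*). \tag{2.4}$$

*Proof.* Up to a constant, $-E_p\log\mu_h$ equals $\log Z_h-\langle h,m(p)\rangle$. This function is strictly convex. It is coercive on admissible fields, since $\log Z_h\ge\sum_x|h_x|-\text{const}$ and $p$ is nondegenerate. Its critical point is $h^*$.

The identity (2.2), which is Csiszár's Pythagorean identity [11], holds because $\log(\mu_*/\mu_h)$ is affine in $\sigma$. Comparing $h^*$ with $h=0$ and using $\mu_0\ge2^{-n}e^{-Rn/2}$ gives (2.3).

Both marginals of $(p\otimes p)Q$ equal $\tilde p$. Hence (2.4) follows from superadditivity of the entropy relative to a product measure and from data processing. ∎

For two laws $\mathbb P\ll\mathbb Q$ and random variables $U,G$, we write
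$$\mathcal H[U|G]=E_{\mathbb P}\,H\big(\mathbb P(U\in\cdot\,|G)\,\big|\,\mathbb Q(U\in\cdot\,|G)\big).$$
We use three standard rules. The second follows from the first, and the third from convexity.

- **(H1)** $\mathcal H[U,U'|G]=\mathcal H[U|G]+\mathcal H[U'|U,G]$.
- **(H2)** If $Z$ has the same conditional law given $(U,G)$ under $\mathbb P$ and $\mathbb Q$, then $\mathcal H[U|G]\ge\mathcal H[U|G,Z]$.
- **(H3)** If $U$ and $G'$ are independent given $G$ under $\mathbb Q$, then $\mathcal H[U|G,G']\ge\mathcal H[U|G]$.

For a measure $q$ on $\Omega^2$, define the dissipation
$$\mathcal D_\Lambda(q)=\mathcal H[\sigma,\sigma'|G_\Lambda]\qquad\text{with }\mathbb P=q,\quad\mathbb Q=\mu_h\otimes\mu_h.$$
It does not depend on $h$. By (H1) and the first inequality in (2.4),
$$H(T_\Lambda p|\mu_*)\le H(p|\mu_*)-\tfrac12\mathcal D_\Lambda(p\otimes p). \tag{2.5}$$

### 2.3. Entropy inequalities uniform in the field

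Let $C_{\rm AT}$ be the smallest constant such that, for all $p$ and all $h\in\mathbb R^V$,
$$H(p|\mu_h)\le C_{\rm AT}\sum_x\mathcal H[\sigma_x|\sigma_{-x}]\qquad(\mathbb P=p,\ \mathbb Q=\mu_h). \tag{2.6}$$
This approximate tensorization takes the place of the logarithmic Sobolev inequality in [14].

The next lemma is the stochastic localization estimate of Chen and Eldan [9]; see also [3]. We include its short proof. Put $M=J-\lambda_{\min}(J)\,\mathrm{Id}$, so that $M\succeq0$ and $\|M\|=R$.

**Lemma 2.3.** *Let $\sigma$ have law $p$ under $\mathbb P$ and law $\mu_h$ under $\mathbb Q$. Let $Y=M^{1/2}\sigma+g$, with $g$ an independent standard Gaussian vector. Under $\mathbb Q$ and given $Y$, the spins are independent, and the odds of $\sigma_x=1$ are $\exp(2h_x+2(M^{1/2}Y)_x)$. For every partition $I_1,\dots,I_\ell$ of $V$,*
$$e^{-R\kappa}H(p|\mu_h)\le\mathcal H[\sigma|Y]\le\sum_i\mathcal H[\sigma_{I_i}|\sigma_{I_i^c}]. \tag{2.7}$$
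*In particular, $C_{\rm AT}\le e^{R\kappa}$.*

*Proof.* Let $Y_t=tM^{1/2}\sigma+B_t$, with $B$ an independent Brownian motion. Let $p^t$ and $\mu^t$ be the conditional laws of $\sigma$ given $(Y_s)_{s\le t}$ under $\mathbb P$ and $\mathbb Q$. By Bayes' formula they depend only on $Y_t$, and $\mu^t$ is the Ising measure with interaction $(1-t)J$ and field $h+M^{1/2}Y_t$. Taking $t=1$ gives the first assertion.

The logarithmic Laplace transform of $\mu^t$ has Hessian at most $\kappa$. Therefore
$$\log E_{\mu^t}e^{\langle v,\sigma-m(\mu^t)\rangle}\le\tfrac\kappa2|v|^2, \tag{2.8}$$
and the entropy inequality gives $|m(p^t)-m(\mu^t)|^2\le2\kappa H(p^t|\mu^t)$.

In its own filtration, $Y_t$ is a Brownian motion with drift $M^{1/2}m(p^t)$ under $\mathbb P$ and $M^{1/2}m(\mu^t)$ under $\mathbb Q$. By (H1) and Girsanov's theorem, $e(t)=E_{\mathbb P}H(p^t|\mu^t)$ satisfies
$$e(t)=e(0)-\frac12\int_0^tE_{\mathbb P}\big|M^{1/2}(m(p^s)-m(\mu^s))\big|^2\,ds.$$
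Thus $e'\ge-R\kappa e$, which proves the first inequality in (2.7).

For the second, expand $\mathcal H[\sigma|Y]$ over the blocks by (H1). By (H3), the $i$-th term is at most $\mathcal H[\sigma_{I_i}|\sigma_{I_i^c},Y]$. Then remove $Y$ by (H2). ∎

## 3. Long time behaviour of the single-site dynamics

### 3.1. Convergence in relative entropy

**Theorem 3.1.** *For every $J$, every partition $\mathcal A$ and every nondegenerate $p$,*
$$H(Sp|\mu_*)\le(1-\lambda)H(p|\mu_*)\qquad\text{with}\qquad\lambda=\frac{e^{-8\bar J}}{2C_{\rm AT}\,n}\ge\frac{e^{-8\bar J-R\kappa}}{2n}.$$

**Remark 3.2.** By (2.3) and Pinsker's inequality,
$$\|S^tp-\mu_*\|_{\rm TV}\le\sqrt{(1+R)n}\;e^{-\lambda t/2}.$$
By convexity of the entropy, solutions of the continuous-time equation $\dot p=Sp-p$ satisfy $H(p_t|\mu_*)\le e^{-\lambda t}H(p_0|\mu_*)$.

*Proof of Theorem 3.1. Step 1: Splitting the collision.* Put $s=1/(2W^2)$ and write
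$$\alpha=s\alpha^0+(1-s)\alpha^1,\qquad\alpha^0(r)=r/W.$$
For $r\in[W^{-1},W]$ we have
$$s\alpha^0(r)\le\frac r{2W}\le\alpha(r)\le\frac{W^2}{1+W^2}\le1-s.$$
Hence $\alpha^0$ and $\alpha^1$ take values in $[0,1]$. Like $\alpha$, they satisfy the detailed balance relation $\alpha^i(r)=r^2\alpha^i(1/r)$. Using them in (2.1) therefore defines two collisions, with maps $S^0$ and $S^1$, and $S=sS^0+(1-s)S^1$. Convexity and (2.4) for $S^1$ give
$$H(p|\mu_*)-H(Sp|\mu_*)\ge s\big(H(p|\mu_*)-H(S^0p|\mu_*)\big). \tag{3.1}$$

*Step 2: The Lagrange multiplier.* For a class $A$ and $x\in A$, define
$$b_A(\pm1)=\frac1{|A|}\sum_{y\in A}E_p\big[c_y\mathbf 1_{\sigma_y=\pm1}\big],\qquad e^{2h_x}=\frac{b_A(1)}{b_A(-1)}.$$
The numbers $b_A(\pm1)$ are positive by nondegeneracy, and $h$ is admissible.

Since $\alpha^0$ factorizes, we can average over the collision partner. We obtain $S^0p=\frac1n\sum_xpK_x$, where the Markov kernel $K_x$ flips $\sigma_x$ with probability $W^{-1}c_x(\sigma)b_A(-\sigma_x)$.

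Fix $\sigma_{-x}$ and write $\phi=(J\sigma)_x$. The probabilities of flipping up and down have ratio $e^{2\phi+2h_x}$, and their sum is
$$\varrho=W^{-1}\big(e^{\phi}b_A(1)+e^{-\phi}b_A(-1)\big).$$
Both $e^{\pm\phi}$ and $b_A(1)+b_A(-1)$ lie in $[W^{-1/2},W^{1/2}]$, so $W^{-2}\le\varrho\le1$.

Thus $K_x$ resamples $\sigma_x$ from $\mu_h(\cdot|\sigma_{-x})$ with probability $\varrho$, and otherwise does nothing. By (H1) and convexity, with $\mathbb P=p$ and $\mathbb Q=\mu_h$,
$$H(pK_x|\mu_h)\le H(p|\mu_h)-W^{-2}\,\mathcal H[\sigma_x|\sigma_{-x}].$$
Averaging over $x$ and applying (2.6), we find
$$H(p|\mu_h)-H(S^0p|\mu_h)\ge\frac{H(p|\mu_h)}{W^2C_{\rm AT}\,n}. \tag{3.2}$$

*Step 3: Comparison of the two states.* The measures $p$ and $S^0p$ have the same class magnetizations. By (2.2), the left side of (3.2) does not change when $\mu_h$ is replaced by $\mu_*$, and $H(p|\mu_h)\ge H(p|\mu_*)$. Together with (3.1), this proves the claim with $\lambda=s/(W^2C_{\rm AT}n)$. ∎

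### 3.2. An upper bound on the rate

From now on $\mathcal A$ consists of singletons. The conservation laws may remove the slowest mode of the Glauber dynamics. The next result shows that this mode reappears on two disjoint copies of the system.

Let $\mathcal E_h(g)=\sum_xE_{\mu_h}\operatorname{Var}(g|\sigma_{-x})$. The spectral gap of the discrete-time Glauber dynamics is
$$\operatorname{gap}(\mu_h)=\inf_g\frac{\mathcal E_h(g)}{n\operatorname{Var}_{\mu_h}(g)}.$$

**Proposition 3.3.** *Suppose that the single-site dynamics for $J\oplus J$ satisfies $H(Sp|\mu_*)\le(1-\lambda)H(p|\mu_*)$ for all nondegenerate $p$. Then for every $h\in\mathbb R^V$,*
$$\lambda\le4\operatorname{gap}(\mu_{J,h})\le\frac4{n\,\|\operatorname{Cov}(\mu_{J,h})\|}.$$

*Proof.* Let $g$ have mean $0$ and variance $1$ under $\mu_{J,h}$. On the $2n$ sites put $\mu=\mu_{J,h}\otimes\mu_{J,h}$ and $f=g\otimes g$. The function $f$ has norm $1$ in $L^2(\mu)$ and is orthogonal to all affine functions. So for small $\varepsilon$, the measure $p=(1+\varepsilon f)\mu$ has equilibrium $\mu_*=\mu$.

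Put $F=f(\sigma)+f(\sigma')$ and take expectations under $\mu\otimes\mu$. Then $Sp=(1+\varepsilon Lf+O(\varepsilon^2))\mu$, where
$$Lf=\frac1{2n}\sum_xE\big[E[F|G_{\{x\}}]\,\big|\,\sigma\big].$$
Letting $\varepsilon\to0$ in the hypothesis gives $\|Lf\|^2\le1-\lambda$.

The variable $G_{\{x\}}$ determines $\sigma_{-x}$ and $\sigma'_{-x}$, so $E\operatorname{Var}(F|G_{\{x\}})\le4E\operatorname{Var}(f|\sigma_{-x})$. Using the symmetry between $\sigma$ and $\sigma'$, we get
$$\langle f,Lf\rangle=1-\frac1{4n}\sum_xE\operatorname{Var}(F|G_{\{x\}})\ge1-\frac{2\mathcal E_h(g)}n.$$
Since $\|Lf\|^2\ge2\langle f,Lf\rangle-1$, the first inequality follows. For the second, use $\mathcal E_h(\langle v,\sigma\rangle)\le|v|^2$. ∎

## 4. Long time behaviour of the block dynamics

### 4.1. Convergence in relative entropy

For $\delta\in(0,\frac12]$, let $n_\delta$ be the number of sites with $\min\{p(\sigma_x=1),p(\sigma_x=-1)\}<\delta$. This number is conserved by the dynamics.

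**Theorem 4.1.** *Let $p$ be nondegenerate, let $\nu$ be any law on subsets of $V$, and let $\delta\in(0,\frac12]$.*

*(i) If $n_\delta=0$, then for some $c=c(R,\kappa,\delta)>0$,*
$$H(T_\nu p|\mu_*)\le(1-c\gamma)H(p|\mu_*).$$

*(ii) If each row of $J$ has at most $\Delta$ nonzero entries, then for some $c,C>0$ depending only on $\bar J$, $\Delta$ and $\kappa$,*
$$H(T_\nu p|\mu_*)\le\Big(1-\frac{c\gamma}{\log(1/\delta)}\Big)H(p|\mu_*)+\gamma\delta n_\delta, \tag{4.1}$$
$$H(T_\nu^tp|\mu_*)\le Cn\,e^{-c\sqrt{\gamma t}}. \tag{4.2}$$

**Remark 4.2.** The factor $\log(1/\delta)$ in (4.1) is of the right order even for $J=0$; compare [7]. Let $p$ give mass $\delta$ to the all-plus configuration and mass $1-\delta$ to the all-minus configuration. Then $n_\delta=0$ and $H(p|\mu_*)\ge(n-1)\delta\log(1/\delta)$.

The measure $T_Vp$ is a mixture of these two configurations and of the uniform measure, the latter with weight at most $2\delta$. So the entropy drops by at most $2\delta n\log2+\log3$.

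Two lemmas enter the proof of the theorem; they are proved in Section 4.2. To state them, let
$$d(u,s)=u\log(u/s)-u+s,\qquad\hat d(u,s)=(\sqrt u-\sqrt s)^2.$$
Both functions are jointly convex and homogeneous of degree one, and $d\ge\hat d\ge0$. For $u,v\ge0$ and $\theta>0$, define
$$\Phi_\theta(u,v)=\inf_{s>0}\{d(u,\theta s)+d(v,s)\}=u\log\frac{u(1+\theta)}{(u+v)\theta}+v\log\frac{v(1+\theta)}{u+v},$$
$$\hat\Phi_\theta(u,v)=\inf_{s>0}\{\hat d(u,\theta s)+\hat d(v,s)\}=\frac{(\sqrt u-\sqrt{\theta v})^2}{1+\theta}.$$
Thus $\Phi_\theta(a,1-a)$ is the entropy of a spin equal to $1$ with probability $a$, relative to a spin with odds $\theta$.

Given a random pair $(a,w)\in[0,1]\times(0,\infty)$ and an independent copy $(a',w')$, put
$$k(h)=E\,\Phi_{we^{2h}}(a,1-a),\qquad\psi=E\,\Phi_{w/w'}\big(a(1-a'),(1-a)a'\big).$$
Define $\hat\psi\le\psi$ in the same way with $\hat\Phi$. Multiplying $w$ by a constant changes neither $\psi$ nor $\inf_hk(h)$. Dropping the nonpositive terms $a\log a$ and $(1-a)\log(1-a)$ gives
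$$k(h)\le E\big[a\log(1+w^{-1}e^{-2h})+(1-a)\log(1+we^{2h})\big]. \tag{4.3}$$

Let $Z$ be generated from $\sigma$ by a fixed Markov kernel. We say that $Z$ *decouples* $I\subset V$ if it determines $\sigma_{I^c}$ and if, under every $\mu_h$ and given $Z$, the spins in $I$ are independent with odds $w_x(Z)e^{2h_x}$. We use two examples.

- The variable $Y$ of Lemma 2.3 decouples $V$.
- If $J$ vanishes on $I\times I$, then $\sigma_{I^c}$ decouples $I$, with $w_x=e^{2(J\sigma)_x}\in[W^{-1},W]$. Such sets also underlie the block factorization in [6].

The first lemma reduces both entropy and dissipation to single sites.

**Lemma 4.3 (Reduction to one site).** *Let $Z$ decouple $I$, and fix an order on $V$. Let $\sigma$ have an arbitrary law $p$. For $x\in I$ put $a_x=\mathbb P(\sigma_x=1|Z,\sigma_{<x})$, and let $k_x,\psi_x$ be associated with the pair $(a_x,w_x)$. Then, with reference measure $\mu_h$,*
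$$\mathcal H[\sigma|Z]=\sum_{x\in I}k_x(h_x),\qquad\mathcal D_\Lambda(p\otimes p)\ge\sum_{x\in\Lambda\cap I}\psi_x\quad\text{for all }\Lambda\subset V.$$

The second lemma supplies the multiplier.

**Lemma 4.4 (Choice of the Lagrange multiplier).** *Put $\bar a=Ea$ and*
$$b_+=E[a\min(1,w^{-1})],\qquad b_-=E[(1-a)\min(1,w)].$$

*(a) If $0<\bar a<1$ and $e^{2h}=b_+/b_-$, then $\psi\ge\min(b_+,b_-)\,k(h)$.*

*(b) If $W^{-1}\le w\le W$ and $\delta\in(0,\frac12]$, then there is an $h$ with $|h|\le C\log(1/\delta)$ and*
$$k(h)\le C\log(1/\delta)\big(\hat\psi+\delta\,\mathbf 1_{\min(\bar a,1-\bar a)<\delta}\big),$$
*where $C$ depends only on $W$.*

*Proof of Theorem 4.1.* Write $H=H(p|\mu_*)$, $m=m(p)$ and $C_0=e^{R\kappa}$.

*(i)* We apply Lemma 4.3 with $Z=Y$. By convexity and (2.5),
$$H-H(T_\nu p|\mu_*)\ge\frac\gamma2\sum_x\psi_x. \tag{4.4}$$
By (2.2) and (2.7),
$$H=\inf_hH(p|\mu_h)\le C_0\sum_x\inf k_x. \tag{4.5}$$
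After multiplying $w_x$ by a constant, we may take $w_x=e^{2X_x}$, where
$$X=M(\sigma-m)+M^{1/2}g.$$
These local fields are unbounded, so we separate the sites where they are large. Put
$$u_x=E_{\mathbb P}|X_x|,\qquad\Gamma=\kappa R^2+R,\qquad\tau=12C_0,\qquad K=1+\tau\Gamma,$$
and let $B=\{x:u_x>K\}$.

Let $x\notin B$. Jensen's inequality, applied conditionally on $\sigma_x=\pm1$, gives
$$b_\pm\ge E_{\mathbb P}\big[\mathbf 1_{\sigma_x=\pm1}e^{-2|X_x|}\big]\ge\delta e^{-2K/\delta}.$$
By Lemma 4.4(a), $\inf k_x\le\delta^{-1}e^{2K/\delta}\psi_x$.

For $x\in B$, (4.3) gives $k_x(0)\le\log2+2u_x\le3u_x$. We show that these terms can be absorbed. When $\sigma$ has law $\mu_*$, the bound (2.8) at $t=0$ yields $Ee^{\langle v,X\rangle}\le e^{\Gamma|v|^2/2}$. Summing over the choices of signs, we get
$$E\exp\Big(\tau\sum_{x\in B}|X_x|\Big)\le2^{|B|}e^{\tau^2\Gamma|B|/2}.$$
The entropy inequality now shows that
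$$\tau\sum_{x\in B}u_x\le H+|B|\big(\log2+\tfrac12\tau^2\Gamma\big)\le H+\tfrac12\tau K|B|\le H+\frac\tau2\sum_{x\in B}u_x.$$
Hence $\sum_{x\in B}k_x(0)\le6H/\tau=H/(2C_0)$.

Inserting both estimates in (4.5) gives $H\le2C_0\delta^{-1}e^{2K/\delta}\sum_x\psi_x$. By (4.4), assertion (i) holds with $c=\delta e^{-2K/\delta}/(4C_0)$.

*(ii)* By greedy colouring, partition $V$ into sets $I_1,\dots,I_{\Delta+1}$ on each of which $J$ vanishes. Define $k_x$ and $\psi_x$ using the set $I_i$ that contains $x$, with $Z=\sigma_{I_i^c}$. Averaging the second assertion of Lemma 4.3 over $i$ and using (2.5), we obtain
$$H-H(T_\nu p|\mu_*)\ge\frac\gamma{2(\Delta+1)}\sum_x\psi_x.$$
The estimate (4.5) remains valid, by (2.7) for this partition. Lemma 4.4(b) then gives
$$H\le C\log(1/\delta)\Big(\sum_x\psi_x+\delta n_\delta\Big).$$
These two inequalities imply (4.1), and we may assume $c\le\log 2$. Iterating (4.1) with $\delta=e^{-\ell}$ and using (2.3), we find
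$$H(T_\nu^tp|\mu_*)\le(1+R)n\,e^{-c\gamma t/\ell}+c^{-1}n\ell e^{-\ell}.$$
The choice $\ell=\max(1,\sqrt{\gamma t})$ proves (4.2), after adjusting the constants. ∎

### 4.2. Proof of the auxiliary Lemmas 4.3 and 4.4

*Proof of Lemma 4.3.* The identity is the chain rule (H1).

For the inequality, let $(\sigma',Z')$ be an independent copy of $(\sigma,Z)$, under both $\mathbb P$ and $\mathbb Q$. By (H2) and (H1),
$$\mathcal D_\Lambda(p\otimes p)\ge\mathcal H[\sigma,\sigma'|G_\Lambda,Z,Z']=\sum_{x\in\Lambda\cap I}\mathcal H[\sigma_x|G_\Lambda,Z,Z',\sigma_{<x},\sigma'_{<x}].$$
Under $\mathbb Q$, the pairs $(\sigma_y,\sigma'_y)$ are independent given $(Z,Z')$. By (H3), the term for $x$ is therefore at least
$$\mathcal H[\sigma_x|\sigma_x+\sigma'_x,Z,Z',\sigma_{<x},\sigma'_{<x}].$$
Only the event $\sigma_x+\sigma'_x=0$ contributes. Given $(Z,Z',\sigma_{<x},\sigma'_{<x})$, its two outcomes have $\mathbb P$-probabilities $a_x(1-a'_x)$ and $(1-a_x)a'_x$. Their $\mathbb Q$-probabilities have ratio $w_x/w'_x$. So the last display equals $\psi_x$. ∎

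*Proof of Lemma 4.4.* By its variational formula, $\Phi_\theta$ is convex and homogeneous of degree one. For $s_1,s_2>0$, the same formula gives
$$\Phi_{\theta s_1/s_2}(s_1u,s_2v)=\inf_{s>0}\{s_1d(u,\theta s)+s_2d(v,s)\}\ge\min(s_1,s_2)\,\Phi_\theta(u,v). \tag{4.6}$$
With $s_1=1$ and $s_2=w'$, this yields
$$\Phi_{w/w'}(u,v)\ge\min(1,w')\,\Phi_w(u,v/w')=\Phi_w\big(u\min(1,w'),\,v\min(1,1/w')\big).$$
The index on the right no longer depends on the partner. We can thus apply Jensen's inequality in $(a',w')$. The same argument works for $\hat\Phi$, so
$$\psi\ge E\,\Phi_w\big(ab_-,(1-a)b_+\big),\qquad\hat\psi\ge E\,\hat\Phi_w\big(ab_-,(1-a)b_+\big). \tag{4.7}$$

*Ad (a).* Apply (4.6) to the first inequality in (4.7), with $s_1=b_-$, $s_2=b_+$ and $\theta=wb_+/b_-$.

*Ad (b).* Suppose first that $\delta\le\bar a\le1-\delta$, and choose $h$ as in (a). We have $b_+\in[\bar a/W,\bar a]$ and $b_-\in[(1-\bar a)/W,1-\bar a]$. Hence $|2h|\le\log(W/\delta)$. With $\theta=we^{2h}$, the explicit form of $\hat\Phi$ gives
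$$\hat\Phi_w\big(ab_-,(1-a)b_+\big)=\frac{b_-+wb_+}{1+w}\,\hat\Phi_\theta(a,1-a)\ge\frac{\hat\Phi_\theta(a,1-a)}{2W^2}.$$
The logarithmic Sobolev inequality on two points [12, Theorem A.2] states that
$$\Phi_\theta(a,1-a)\le\frac{\log\theta}{\tanh(\frac12\log\theta)}\,\hat\Phi_\theta(a,1-a).$$
The prefactor is at most $2+|\log\theta|$. Together with (4.7), this gives $k(h)\le C\log(1/\delta)\hat\psi$.

If $\bar a<\delta$, choose $e^{2h}=\delta$. Then (4.3) gives $k(h)\le\delta\log(1+W/\delta)+W\delta$. If $1-\bar a<\delta$, the same bound holds for $e^{2h}=1/\delta$. ∎

## 5. Finite populations

Consider $N$ configurations $\sigma^1,\dots,\sigma^N$. In each step, choose two distinct indices and a site $x$ uniformly, and let the two configurations collide on $\Lambda=\{x\}$. Let $P_t$ be the law of the population after $t$ steps.

We assume that $P_0$ is exchangeable and that $\frac1N\sum_i\sigma^i=m$ almost surely, for a fixed $m\in(-1,1)^V$. For instance, one may put any list of configurations with mean $m$ in random order. Let $\mu_*$ be the Ising measure with magnetization $m$.

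**Theorem 5.1.** *There is a constant $C=C(\bar J,C_{\rm AT})$ such that for $N\ge\max(n^2,2)$ and all $t\ge0$,*
$$\frac1NH(P_t|\mu_*^{\otimes N})\le Cn\exp\Big(-\frac t{CnN\log N}\Big)+\frac{Cn\log N}{\sqrt N}.$$

**Remark 5.2.** The left side dominates the relative entropy of the law of $\sigma^1$. Up to logarithmic factors, a population of size $n^2\varepsilon^{-4}$ and $n^3\varepsilon^{-4}$ steps therefore produce a sample within total variation distance $\varepsilon$ of $\mu_*$. The field $h^*$ is never computed.

*Proof of Theorem 5.1.* We make two members of the population almost independent by conditioning on others, a device used for example in [16].

*Step 1: Conditioning.* The law $P_t$ is exchangeable and satisfies the same constraint as $P_0$. Put $F_t=H(P_t|\mu_*^{\otimes N})/N$ and fix $t$.

Given $\sigma^1,\dots,\sigma^j$, let $p_j$ be the conditional law of $\sigma^{j+1}$, and let $q_j$ be that of $(\sigma^{j+1},\sigma^{j+2})$. Both marginals of $q_j$ equal $p_j$. With $e_j=E\,H(p_j|\mu_*)$, the chain rule and (2.3) give
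$$NF_t=\sum_{j=0}^{N-1}e_j,\qquad e_{j+1}-e_j=E\,H(q_j|p_j\otimes p_j),\qquad e_j\le-E\log\mu_*(\sigma^1)\le Cn. \tag{5.1}$$

*Step 2: Dissipation.* A collision at $x$ lowers $NF_t$ by the conditional relative entropy of the colliding pair, given its variable $G_{\{x\}}$ and all other configurations. By convexity, exchangeability and (H3), we obtain for every $j\le N-2$
$$nN(F_t-F_{t+1})\ge\sum_xE\,\mathcal D_{\{x\}}(q_j). \tag{5.2}$$

For a configuration $\xi$ off $x$, let $\xi^\pm$ be its two extensions, and put $w_x(\xi)=\exp(2\sum_yJ_{xy}\xi_y)$. Then
$$\mathcal D_{\{x\}}(q)=\sum_{\xi,\zeta}\Phi_{w_x(\xi)/w_x(\zeta)}\big(q(\xi^+,\zeta^-),q(\xi^-,\zeta^+)\big).$$
Let $\hat{\mathcal D}_x(q)\le\mathcal D_{\{x\}}(q)$ be the same sum with $\hat\Phi$. It is the squared Euclidean norm of an orthogonal projection of the vector $\sqrt q$. Since $|\sqrt q-\sqrt{q'}|^2\le H(q|q')$, it follows that
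$$\hat{\mathcal D}_x(p_j\otimes p_j)\le2\mathcal D_{\{x\}}(q_j)+2H(q_j|p_j\otimes p_j). \tag{5.3}$$

*Step 3: The multiplier.* The left side of (5.3) is $\hat\psi_x$ for the measure $p_j$, with $I=\{x\}$ and $Z=\sigma_{-x}$. Apply Lemma 4.4(b) with $\delta=1/N$ at each site, and then (2.6). This gives a field $h$, depending on $p_j$, with $\|h\|_\infty\le C\log N$ and
$$H(p_j|\mu_h)\le C\log N\Big(\sum_x\hat{\mathcal D}_x(p_j\otimes p_j)+\frac nN\Big). \tag{5.4}$$

Both one-site probabilities of $\mu_*$ are at least $1/N$, so $\|h^*\|_\infty\le\bar J+\frac12\log N$. Hence (2.2) gives
$$H(p_j|\mu_*)\le H(p_j|\mu_h)+C\log N\sum_x|m_x(p_j)-m_x|. \tag{5.5}$$
By exchangeability and the constraint, $m(p_j)$ is the average of $\sigma^{j+1},\dots,\sigma^N$. For the same reason, the variables $\sigma^1_x,\dots,\sigma^N_x$ are negatively correlated. Thus $E|m_x(p_j)-m_x|\le(N-j)^{-1/2}$.

*Step 4: Conclusion.* Combining (5.1)–(5.5), we find for $j\le N-2$
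$$e_j\le C\log N\Big(nN(F_t-F_{t+1})+n(e_{j+1}-e_j)+\frac n{\sqrt{N-j}}\Big).$$
Sum over $j$, add $e_{N-1}\le Cn$, and divide by $N$. The middle term telescopes and contributes at most $Cn^2/N\le Cn/\sqrt N$ inside the bracket. Therefore
$$F_t\le CnN\log N\,(F_t-F_{t+1})+\frac{Cn\log N}{\sqrt N}.$$
Since $F_0\le Cn$, iteration proves the theorem. ∎

## 6. Dependence of the rate on the temperature

It remains to bound $\kappa$. The following estimates are known.

**Lemma 6.1 (Covariance bounds).**

*(a) If $|J_{xy}|\le\beta$, each row of $J$ has at most $\Delta$ nonzero entries, and $(\Delta-1)\tanh\beta<1$, then*
$$\kappa\le1+\frac{\Delta\tanh\beta}{1-(\Delta-1)\tanh\beta}.$$

*(b) If $\vartheta=\max_x\sum_y\tanh|J_{xy}|<1$, then $\kappa\le(1-\vartheta)^{-1}$.*

*(c) If all $J_{xy}\ge0$, then $\kappa=\|\operatorname{Cov}(\mu_0)\|\le\max_x\sum_yE_{\mu_0}[\sigma_x\sigma_y]$.*

*(d) If $R<1$, then $\kappa\le(1-R)^{-1}$.*

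*Proof.* For (a) and (b) we use Weitz's recursion [18], as in [10]. Write $m_x(\mu_h)=\tanh L_x$, and let $y_1,y_2,\dots$ be the neighbours of $x$. Reverse the fields that $\sigma_x$ exerts on these neighbours one at a time. Telescoping the ratio of partition functions gives
$$L_x=h_x+\frac12\sum_i\log\frac{\cosh(L^{(i)}+J_{xy_i})}{\cosh(L^{(i)}-J_{xy_i})}.$$
Here $L^{(i)}$ is the quantity $L_{y_i}$ for the model without $x$, in a field that differs from $h$ by a fixed vector.

The derivative of the right side in $L^{(i)}$ has modulus at most $\tanh|J_{xy_i}|$. By induction on the number of sites,
$$|\operatorname{Cov}(\sigma_x,\sigma_z)|\le|\partial L_x/\partial h_z|\le\sum_\omega\prod_{e\in\omega}\tanh|J_e|,$$
where $\omega$ runs over the self-avoiding paths from $x$ to $z$. This also bounds the covariances for $tJ$ with $0\le t\le1$. Summing over $z$ proves (a) and (b).

For ferromagnets, Ding, Song and Sun [13] proved that $\operatorname{Cov}_{\mu_{tJ,h}}(\sigma_x,\sigma_y)\le E_{\mu_{tJ,0}}[\sigma_x\sigma_y]$ for all $h\in\mathbb R^V$. The left side is nonnegative by the FKG inequality, and the right side increases in $t$ by Griffiths' inequality. This gives (c).

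For $R<1$, Eldan, Koehler and Zeitouni [15] proved $(1-R)\operatorname{Var}_{\mu_h}(g)\le\mathcal E_h(g)$ for all $g$ and $h$. Applying this to $tJ$ and linear $g$ gives (d). ∎

The results of Sections 3–5 thus have constants independent of $n$ in the following cases.

*Tree uniqueness and Dobrushin cases.* Under (a) or (b), $\bar J$ and $\kappa$ are bounded, so Theorems 3.1, 4.1(i) and 5.1 apply. Under (a), Theorem 4.1(ii) applies too.

*Lattice case.* For the nearest-neighbour ferromagnet on $\mathbb Z^d$, $d\ge2$, the susceptibility with free boundary conditions is finite if and only if $\beta<\beta_c(d)$ [2, 17]. For such $\beta$, by (c) and Griffiths' inequality, all three theorems apply on every finite subgraph.

*Spectral case.* Under (d), Theorem 4.1(i) applies to both the single-site and the block dynamics, without any bound on $\bar J$. This includes the Sherrington–Kirkpatrick model at $\beta<1/4$, where $R\to4\beta$ while $\bar J$ grows like $\sqrt n$.

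Finally, the two ferromagnetic thresholds are exact.

**Corollary 6.2.** *Let $J$ be $\beta>0$ times the adjacency matrix of a graph $G$ on $n$ vertices. Call a family of graphs fast if there is a $c>0$ such that*
$$H(Sp|\mu_*)\le\Big(1-\frac cn\Big)H(p|\mu_*)$$
*for every $G$ in the family and every nondegenerate $p$.*

*(i) For $\Delta\ge3$, the graphs of degree at most $\Delta$ form a fast family if and only if $(\Delta-1)\tanh\beta<1$.*

*(ii) For $d\ge2$, the finite subgraphs of $\mathbb Z^d$ form a fast family if and only if $\beta<\beta_c(d)$.*

*Proof.* Sufficiency follows from Theorem 3.1 and the cases above.

For necessity, note that each family contains, with any graph, the union of two disjoint copies of it. If the family is fast, Proposition 3.3 therefore bounds
$$\frac1n\sum_{x,y}E_{\mu_0}[\sigma_x\sigma_y]\le\|\operatorname{Cov}(\mu_0)\|$$
uniformly over the family.

In case (i), Griffiths' inequality gives $E_{\mu_0}[\sigma_x\sigma_y]\ge(\tanh\beta)^{\operatorname{dist}(x,y)}$. On a $\Delta$-regular graph of girth greater than $2\ell$, the left side is then at least $\sum_{j=1}^\ell((\Delta-1)\tanh\beta)^j$. Such graphs exist for every $\ell$, which forces $(\Delta-1)\tanh\beta<1$.

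In case (ii), Griffiths' inequality shows that along growing cubes the left side converges to the susceptibility. This must therefore be finite, so $\beta<\beta_c(d)$. ∎
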